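\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\EE{{\mathbb E}}
\def\RR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\ff{{\mathfrak f}}
\def\fc{{\mathfrak c}}
\def\bj{{\mathbf j}}
\def\eps{\varepsilon}

\begin{document}

\title{Mean field equations with fractional noise\\ below the rough path threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean field equation
$$
dX_t=\mathrm V\big(X_t,\cL(X_t)\big)dt+\mathrm F\big(X_t,\cL(X_t)\big)dW_t
$$
in $\RR^d$, where $W$ is a real fractional Brownian motion with Hurst parameter $H\le 1/4$. The L\'evy area of two independent copies of $W$ then diverges, so the associated particle system has no canonical rough path lift. We prove that the mean field equation is nevertheless well posed, for every such $H$. We also find the limit of $n$ particles whose noises are mollified at scale $\eps$, in all regimes. It is decided by the ratio $\eps^{4H-1}/n$, or $|\log\eps|/n$ if $H=1/4$. Apart from degenerate cases, the particles converge to the mean field equation if and only if this ratio vanishes. If it has a positive limit, a collision operator of Landau type is added to the equation. If it diverges, that operator alone governs the dynamics, on a shorter time scale.

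\medskip
\noindent\textbf{Keywords.} Mean field interaction, fractional Brownian motion, propagation of chaos, variance blow-up, Landau equation
\end{abstract}

\section{Introduction}

Since the works of Kac \cite{Kac} and McKean \cite{McKean}, dynamics of the form
\begin{equation}\label{eq:MF}
dX_t=\mathrm V\big(X_t,\cL(X_t)\big)dt+\mathrm F\big(X_t,\cL(X_t)\big)dW_t,
\end{equation}
where $\cL(X_t)$ is the law of $X_t$, have served to describe a typical particle in a large interacting system; see \cite{Sznitman}. Their study for noises that are not semimartingales was begun, with rough paths, by Cass and Lyons \cite{CassLyons} and continued by Bailleul \cite{Bailleul}. The well-posedness results of these papers concern a diffusivity F that does not depend on the law. Bailleul, Catellier and Delarue \cite{BCD1,BCD2} removed that restriction and proved propagation of chaos. Their theory covers fractional Brownian motion with Hurst parameter $H>1/3$. Delarue and Salkeld \cite{DS1,DS2} have since developed the higher order structures required by rougher signals.

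These approaches take as an input the iterated integrals of \emph{independent copies} of the noise. For fractional Brownian motion, Coutin and Qian \cite{CoutinQian} showed that the usual approximations of these integrals converge only when $H>1/4$. Below this threshold, two interacting particles with one scalar noise each already have no canonical dynamics. To our knowledge, the mean field limits available for $H\le1/4$ concern additive noise, for which no such integral is needed \cite{CDFM,GLM}.

We show here that the threshold is no obstacle to equation \eqref{eq:MF}, and we determine what it does to the particle system. Throughout, $W$ is a real fractional Brownian motion with $0<H\le1/4$, and the unknown takes values in $\RR^d$.

\medskip
\noindent\textbf{Regularity assumptions --} \emph{There are a separable Hilbert space $\cH$ and smooth maps $g:\RR^d\to\cH$ and $b,f:\RR^d\times\cH\to\RR^d$ such that
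$$
\mathrm V(x,\mu)=b\big(x,\mu(g)\big),\qquad \mathrm F(x,\mu)=f\big(x,\mu(g)\big),\qquad \mu(g):=\int g\,d\mu .
$$
The maps $g(x)$, $b(x,m)$, $f(x,m)$ and all their derivatives are bounded for $x\in\RR^d$ and $m$ in any ball of $\cH$.}
\medskip

This includes smooth functions of finitely many bounded smooth observables. It also includes convolutions $K*\mu$ with a Schwartz or smooth periodic kernel: take $g(y)=e^{-iy\cdot}$ in $L^2(|\widehat K|)$.

Let $(W^i)_{i\ge1}$ be independent two-sided copies of $W$. Let $(X_0^i)_{i\ge1}$ be independent variables with an arbitrary common law $\mu_0$, independent of the noises. Fix a smooth probability density $\varrho$ supported in $[0,1]$ and set $W^{i,\eps}_t:=\int\varrho(u)(W^i_{t-\eps u}-W^i_{-\eps u})\,du$. The particle system is the ordinary differential equation
\begin{equation}\label{eq:particles}
dX^{i,n}_t=\mathrm V(X^{i,n}_t,\mu^n_t)\,dt+\mathrm F(X^{i,n}_t,\mu^n_t)\,dW^{i,\eps}_t,\qquad \mu^n_t:=\frac1n\sum_{j=1}^n\delta_{X^{j,n}_t}.
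\end{equation}
Two objects describe its behaviour.

\begin{itemize}
\item The first is the divergent part of the variance of the L\'evy area. With $\gamma_\eps(r):=\EE[(W^\eps_r)^2]$, it is given by
\begin{equation}\label{eq:sigma}
\sigma_\eps^2:=\frac12\int_0^1\gamma_\eps'(r)^2\,dr\ \sim\
\begin{cases} c_{H,\varrho}\,\eps^{4H-1}&\text{if }H<1/4,\\ \frac18|\log\eps|&\text{if }H=1/4,\end{cases}
\end{equation}
as $\eps\to0$, where $c_{H,\varrho}>0$.

\item The second is a collision operator. Set $A(x,y,m):=D_mf(x,m)\,Dg(y)\,f(y,m)$. For $m=\mu(g)$ this is $D_\mu\mathrm F(x,\mu)(y)\,\mathrm F(y,\mu)$, with $D_\mu$ the Lions derivative. Define
\begin{equation}\label{eq:K}
U:=A(x,y,m)\cdot\nabla_x-A(y,x,m)\cdot\nabla_y,\qquad
\cK_\mu\varphi(x):=\frac12\int (U^2\varphi)(x,y)\,\mu(dy),
\end{equation}
where $m=\mu(g)$ and $\varphi(x)$ is regarded as a function of $(x,y)$.
\end{itemize}

For $\kappa\ge0$, we consider equation \eqref{eq:MF} with the additional generator $\kappa\cK_{\mu_t}$, where $\mu_t=\cL(X_t)$. With $m_t=\mu_t(g)$, and with $B$ a white noise of intensity $\mu_t(dy)dt$ independent of $W$, it reads formally
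\begin{equation}\label{eq:MFk}
\begin{split}
dX_t={}&\mathrm V(X_t,\mu_t)\,dt+\mathrm F(X_t,\mu_t)\,dW_t\\
&+\sqrt\kappa\int A(X_t,y,m_t)\,B(dy,dt)+\frac\kappa2\int (UA)(X_t,y,m_t)\,\mu_t(dy)\,dt .
\end{split}
\end{equation}
Solutions are understood in the sense of Doss \cite{Doss} and Sussmann \cite{Sussmann}, with $m$ absolutely continuous; see Definition \ref{def:solution}. No iterated integral enters that definition.

\begin{thm}\label{thm:wp}
Let $0<H\le1/4$ and $\kappa\ge0$. On every interval $[0,T]$, equation \eqref{eq:MFk} has a solution with initial law $\mu_0$, and the law $Q_\kappa$ of $(W,X)$ is unique. For $\kappa=0$, that is for equation \eqref{eq:MF}, the solution is a continuous non-anticipative function of $(X_0,W)$.
\end{thm}

\begin{thm}\label{thm:main}
Let $0<H\le1/4$. Take $\eps=\eps_n\to0$ in \eqref{eq:particles}, and set $\kappa_n:=\sigma_{\eps_n}^2/n$.
\begin{enumerate}
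\item[\rm(i)] If $\kappa_n\to0$, then $\EE\big[\sup_{t\le T}|X^{i,n}_t-X^{i,\infty}_t|^q\big]\to0$ for all $i$ and all $q\ge1$, where $X^{i,\infty}$ solves \eqref{eq:MF} with data $(X^i_0,W^i)$.
\item[\rm(ii)] If $\kappa_n\to\kappa\in[0,\infty)$, the empirical measure of the paths $(W^i,X^{i,n})_{i\le n}$ converges in probability to $Q_\kappa$.
\item[\rm(iii)] If $\kappa_n\to\infty$, the empirical measure of the paths $(t\mapsto X^{i,n}_{t/\kappa_n})_{i\le n}$ converges in probability to the law of the nonlinear diffusion with generator $\cK_{\mu_t}$ and initial law $\mu_0$. Its marginals solve $\partial_t\mu_t=\cK_{\mu_t}^*\mu_t$.
\end{enumerate}
Assume moreover that $A(\cdot,\cdot,\mu_0(g))$ is not zero in $L^2(\mu_0\otimes\mu_0)$. Then the laws $Q_\kappa$ are pairwise distinct, the sequence $(X^{1,n})_n$ is not tight in case {\rm(iii)}, and the convergence in {\rm(i)} holds only if $\kappa_n\to0$.
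\end{thm}

The threshold has a simple interpretation. Each of the $n-1$ areas involving a given particle acts on it with strength $1/n$, and the resulting variance is of order $\sigma^2_\eps/n$. The operator $\cK$ has the same form as Landau's operator, which is a sum of such terms with $A(x,y)$ replaced by suitable functions of $x-y$. It is the mean field limit of a sum of squares of pair vector fields, as in the Kac models of \cite{MPS,FournierGuillin}. There, one Brownian motion for each pair of particles is part of the model. Here each particle has a single noise, and the pair structure appears in the limit.

The closest earlier result in this direction is due to Hairer \cite{Hairer}, and follows Unterberger's central limit theorem for the area \cite{Unterberger}. For a fixed number of mollified noises, multiplied by $\eps^{1/4-H}$, Hairer obtains a diffusion along Lie brackets. The damping gives the noises regularity $1/4$ and removes them from the limit. In \eqref{eq:particles} nothing is damped, the number of noises diverges, and the lift of every pair of noises blows up. The fractional noise survives in cases (i) and (ii).

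We keep to one scalar noise per particle. If a particle had several noises with non-commuting vector fields, the divergence would occur without any interaction. We do not treat several commuting noises, and we give no rate of convergence.

The proof rests on an estimate established in Section \ref{sec:structure}. An iterated integral of independent noises defines a graph whose nodes are the noises. We show that its mean diverges by at most one factor $\sigma_\eps^2$ for each cycle of this graph. In the particle system, each cycle comes with a factor $1/n$. Section \ref{sec:expansion} uses this balance to obtain an Euler expansion of order $\lfloor 1/H\rfloor$, uniformly in $n$, and to isolate the operator $\cK$. It also shows that the mean field is asymptotically Lipschitz at positive times, however rough the particles are. Uniqueness is proved in Section \ref{sec:solving}, where a Gaussian integration by parts gives a Volterra equation for $\dot m$ with the integrable kernel $(t-s)^{2H-1}$. We pass to the limit in Section \ref{sec:convergence}.

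\medskip
\noindent\textbf{Notations.}

$\bullet$ Increments are written $Y_{s,t}:=Y_t-Y_s$. Whenever $s<t$ are given, $\tau:=t-s$.

$\bullet$ We set $N:=\lfloor1/H\rfloor\ge4$ and $\theta:=(N+1)H$, so that $1<\theta\le1+H$.

$\bullet$ We set $\Lambda(x):=(1\vee x)^{1-4H}$ if $H<1/4$, and $\Lambda(x):=1+\log(1\vee x)$ if $H=1/4$.

$\bullet$ The $L^q$ norm of a random variable is $\|\cdot\|_q$. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$, $\eps$, the particle indices, or the times in $[0,T]$.

\section{Probabilistic Structure}\label{sec:structure}

\subsection{Forests and cycles}

A \textbf{forest} $\ff$ is a finite union of rooted trees in which each vertex $v$ carries a label $\ell(v)$. The parent of $v$ is denoted by $v^+$. Given a smooth scalar path $Z^a$ for each label $a$, and an interval $J_v$ for each vertex, set
$$
I_\ff(J):=\int\prod_v \mathbf 1_{J_v}(t_v)\,\mathbf 1_{\{t_v<t_{v^+}\}}\,\dot Z^{\ell(v)}_{t_v}\,dt_v .
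$$
The second indicator is omitted for roots, and $I_\emptyset=1$. We write $I_\ff(s,t)$ when every $J_v$ equals $[s,t]$. Subforests are always induced ones, so the children of a removed vertex become roots. Three facts follow from the definition.

\begin{itemize}
\item[(F1)] Freeze the times of the vertices in a set $S$. The integral over the other times is either $0$ or $I_{\ff\setminus S}(J')$, for some intervals $J'_v\subset J_v$.
\item[(F2)] Suppose that each $J_v$ is one of the non-overlapping intervals $J^1,\dots,J^l$. Then $I_\ff(J)$ is either identically $0$ or equal to $\prod_jI_{\ff_j}(J^j)$, where $\ff_j$ consists of the vertices with $J_v=J^j$.
\item[(F3)] If $\ff$ has $k$ vertices, all with label $a$, then $I_\ff(s,t)$ is a constant multiple of $(Z^a_{s,t})^k$.
\end{itemize}

We associate with $\ff$ a multigraph $G(\ff)$ whose nodes are the labels. For each vertex $v$, and each label $a\ne\ell(v)$ carried by at least one child of $v$, there is one edge $(v,a)$ joining $\ell(v)$ to $a$. We denote by $L(\ff)$ the dimension of the cycle space of $G(\ff)$. It is the number of edges, minus the number of nodes, plus the number of components. Labels that do not occur in $\ff$ are regarded as isolated nodes.

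\begin{lem}\label{lem:graph}
{\rm(i)} If $\ff_1,\dots,\ff_l$ are disjoint subforests of $\ff$, then $\sum_jL(\ff_j)\le L(\ff)$.

{\rm(ii)} Identifying two labels increases $L$ by at most one. It does not increase $L$ if the two labels lie in different components.
\end{lem}

\begin{proof}
The graphs $G(\ff_j)$ are edge-disjoint subgraphs of $G(\ff)$, so their cycle spaces are independent. In (ii), the new graph is obtained by merging two nodes and then deleting some edges.
\end{proof}

\subsection{The cycle estimate}

Let $\gamma$ be a smooth even function with $\gamma(0)=0$. Let the $Z^a$ be independent centred Gaussian processes with $\EE[\dot Z^a_r\dot Z^a_{r'}]=\frac12\gamma''(r-r')$, so that $\EE[(Z^a_{s,t})^2]=\gamma(t-s)$. We shall need to differentiate with respect to $\gamma$, so we allow complex-valued processes. Every such $\gamma$ is then admissible on a bounded interval. Indeed, cutting off $\frac12\gamma''$ and splitting its Fourier transform into positive and negative parts writes it as the difference of the covariances of two smooth stationary processes $\dot Z'$ and $\dot Z''$. One takes them independent and sets $Z=Z'+iZ''$.

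\begin{prop}\label{prop:cycle}
Assume that, for $0<|r|\le\tau$,
\begin{equation}\label{eq:gamma}
|\gamma'(r)|\le C_0|r|^{2H-1},\qquad |\gamma''(r)|\le C_0(\eps+|r|)^{2H-2}.
\end{equation}
If $\ff$ has $k$ vertices and all the $J_v$ lie in an interval of length $\tau$, then
\begin{equation}\label{eq:cycle}
\big|\EE I_\ff(J)\big|\le C\,\tau^{kH}\,\Lambda(\tau/\eps)^{L(\ff)\wedge\lfloor k/4\rfloor},
\end{equation}
where $C$ depends only on $k$, $H$ and $C_0$. If $L(\ff)=0$, the last factor is absent and one may take $\eps=0$ in \eqref{eq:gamma}.
\end{prop}

\begin{proof}
We argue by induction on $k$. The case $k=0$ is trivial, and the mean vanishes for odd $k$. Set $\beta:=L(\ff)\wedge\lfloor k/4\rfloor$. Set $\beta':=\beta$ if $k>4$, and $\beta':=0$ otherwise.

\medskip
\textbf{Step 1.} Consider the situation of (F2), with at least two non-empty subforests $\ff_j$. In Wick's formula, single out the set $\pi$ of those pairs $\{v,v'\}$ that join two different subforests. By (F1), the mean of $I_\ff(J)$ is a finite sum, over $\pi$, of integrals of products $\prod_j\EE I_{\ff_j\setminus\pi}(J')$ against
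$$
\prod_{\{v,v'\}\in\pi}\tfrac12\gamma''(t_v-t_{v'})\,dt_v\,dt_{v'} .
$$
Each pair contributes a measure of total variation $O(\tau^{2H})$, because $t_v$ and $t_{v'}$ range over non-overlapping intervals. Each forest $\ff_j\setminus\pi$ has fewer than $k$ vertices. The induction hypothesis and Lemma \ref{lem:graph}(i) therefore give
\begin{equation}\label{eq:split}
|\EE I_\ff(J)|\lesssim\tau^{kH}\Lambda(\tau/\eps)^{\beta'} .
\end{equation}
For general $J$, cut the ambient interval at all the endpoints of the $J_v$ and distribute the vertices among the pieces. The terms in which two pieces or more are occupied satisfy \eqref{eq:split}. By stationarity, it remains to prove \eqref{eq:cycle} for $e(\tau):=\EE I_\ff(0,\tau)$.

\medskip
\textbf{Step 2.} Assume that $L(\ff)=0$. If $G(\ff)$ has no edge, then $I_\ff(0,\tau)$ is a product of increments by (F3), and we are done. Otherwise some label $a$ belongs to exactly one edge. Let $k_a$ be the number of vertices with label $a$, and let $\ff'$ be the forest without them. We claim that
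\begin{equation}\label{eq:leaf}
e(\tau)=\int_0^\tau\EE I_{\ff'}\big(J(u)\big)\,d\eta(u),\qquad \eta(u)=\EE\big[P(Z^a_{0,u},Z^a_{0,\tau})\big],
\end{equation}
for some intervals $J_v(u)\subset[0,\tau]$ and some homogeneous polynomial $P$ of degree $k_a$. There are two cases.

$\bullet$ The edge is $(v,a)$, with $\ell(v)\ne a$. The vertices with label $a$ then form whole trees of $\ff$ and whole subtrees attached to $v$. By (F3), they integrate to $P(Z^a_{0,t_v},Z^a_{0,\tau})$, where $P$ is a monomial with $P(0,\cdot)=0$. The mean of this factor is $\eta(t_v)=\int_0^\tau\mathbf 1_{\{u<t_v\}}d\eta(u)$. This gives \eqref{eq:leaf}, with $v$ restricted to $[u,\tau]$.

$\bullet$ The edge is $(v,a')$, with $\ell(v)=a$. The only order constraints between $\ff'$ and the other vertices are then those between $v$ and its children with label $a'$. Freeze $t_v=u$, which restricts these children to $[0,u]$. By (F1)--(F3), the other vertices with label $a$ integrate to a polynomial in $(Z^a_{0,u},Z^a_{0,\tau})$, which we write as $\partial_1P$. Since $\EE[\partial_1P(Z^a_{0,u},Z^a_{0,\tau})\dot Z^a_u]=\eta'(u)$, we again get \eqref{eq:leaf}.

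The function $\eta$ is zero or a homogeneous polynomial of degree $k_a/2$ in $\gamma(u)$, $\gamma(\tau-u)$ and $\gamma(\tau)$. By the first bound in \eqref{eq:gamma}, its total variation is $O(\tau^{k_aH})$. As $L(\ff')=0$, the induction hypothesis gives $|e(\tau)|\lesssim\tau^{kH}$. For forests without cycles, Steps 1 and 2 only involve forests without cycles and make no use of $\eps$.

\medskip
\textbf{Step 3.} Assume that $L(\ff)\ge1$ and that $k$ is even. Then $k\ge4$ and $\beta\ge1$. For $\tau\le\eps$, Wick's formula gives $|e(\tau)|\lesssim(\tau\eps^{H-1})^k\le\tau^{kH}$. For $\tau>\eps$, cut the interval in two halves. By \eqref{eq:split},
$$
|e(\tau)-2e(\tau/2)|\lesssim\tau^{kH}\Lambda(\tau/\eps)^{\beta'} .
$$
Let $l$ be the smallest integer with $2^{-l}\tau\le\eps$. Iterating gives
$$
|e(\tau)|\lesssim\sum_{j=0}^l2^j\,(2^{-j}\tau)^{kH}\,\Lambda(2^{-j}\tau/\eps)^{\beta'} .
$$
If $k=4$, the sum is $\tau^{4H}\sum_{j\le l}2^{j(1-4H)}\lesssim\tau^{4H}\Lambda(\tau/\eps)$. If $k>4$, we use the bound $\Lambda(2^{-j}\tau/\eps)\lesssim2^{-j(1-4H)}\Lambda(\tau/\eps)$, valid for $j\le l$. Since $\beta\ge1$, the $j$-th term is then at most a constant times $2^{-j(k-4)H}\tau^{kH}\Lambda(\tau/\eps)^\beta$, which is summable.
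\end{proof}

\subsection{Fractional noise and conditioning}

We use the moving average representation of $W^j$, with kernel $c_Hu_+^{H-1/2}$ and a two-sided Brownian motion. Let $\cF_s$ be generated by the initial conditions and by the increments before time $s$ of these Brownian motions. Write $\EE_s:=\EE[\,\cdot\,|\cF_s]$. The processes $W^{j,\eps}$ are adapted. For fixed $s$ and $r>s$, set $h^j_r:=\EE_sW^{j,\eps}_r$. For every $l\ge1$,
\begin{equation}\label{eq:fbm}
|\gamma_\eps^{(l)}(r)|\lesssim(\eps+|r|)^{2H-l},\qquad \|\partial_r^lh^j_r\|_2\lesssim(r-s)^{H-l}.
\end{equation}
The first bound holds because $\gamma_\eps$ is, up to an additive constant, a mollification of $|r|^{2H}$. The second follows from It\^o's isometry, since the $l$-th derivative of the mollified kernel is $O((\eps+u)^{H-1/2-l})$. This smoothness of the conditional mean is a standard tool; see for instance \cite{HairerLi}.

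Since $\gamma_\eps(r)=\eps^{2H}\gamma_1(r/\eps)$ and $\gamma_1'(r)\sim2Hr^{2H-1}$ at infinity, we also get \eqref{eq:sigma}. In particular, for small $\eps$,
\begin{equation}\label{eq:Lambda}
\Lambda(\tau/\eps)\lesssim\tau^{1-4H}\sigma_\eps^2,\qquad \eps\le\tau\le T.
\end{equation}

The first divergence can be computed exactly. A \textbf{word} is a tree without branching, which we write as the list of its labels in increasing order of time.

\begin{lem}\label{lem:four}
Let the paths be independent copies of $W^\eps$. For each forest with four vertices there is a number $\fc(\ff)$ such that, for fixed $s<t$,
$$
\EE I_\ff(s,t)=\fc(\ff)\,\sigma_\eps^2\,\tau+O(1)\qquad\text{as }\eps\to0 .
$$
If $L(\ff)=0$, then $\fc(\ff)=0$. For $i\ne j$, we have $\fc(ijij)=\frac12$ and $\fc(ijji)=-\frac12$. On all other words $\fc$ vanishes.
\end{lem}

\begin{proof}
Every forest integral is a sum of word integrals, so it is enough to find $\fc$ on words. The assertion on forests without cycles then follows from Proposition \ref{prop:cycle}. A word in which some label occurs an odd number of times has mean zero. The words $iiii$ and $iijj$ have no cycle. Next,
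$$
\EE I_{ijji}(s,t)=\frac14\int_0^\tau(\tau-r)\gamma_\eps\gamma_\eps''\,dr
=-\frac14\int_0^\tau(\tau-r)(\gamma_\eps')^2\,dr+\frac{\gamma_\eps(\tau)^2}8=-\frac12\sigma_\eps^2\tau+O(1).
$$
Finally, take a root with label $i$, and attach to it a leaf with label $i$ and the word $jj$. This tree has no cycle, and its integral is $I_{ijji}+I_{jiji}+I_{jjii}$. Hence $\fc(jiji)=\frac12$.
\end{proof}

In the next statement, we fix $s<t$ and attach a path to each label. We assume that, given $\cF_s$, these paths are independent and each has the conditional law of one of the $W^{j,\eps}$. We let $\zeta$ be a linear combination of values of these paths on $[0,T]$; the constants depend on the sum of the absolute values of its coefficients. From now on, $K$ denotes a non-negative $\cF_s$-measurable variable, which may change from line to line and satisfies $\|K\|_q\le Cq^C$ for all $q\ge1$.

\begin{lem}\label{lem:cond}
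Let $\ff$ have $k$ vertices.
\begin{enumerate}
\item[\rm(i)] We have $\big|\EE_s[e^\zeta I_\ff(s,t)]\big|\le K\,\EE_s[e^\zeta]\,\tau^{kH}\Lambda(\tau/\eps)^{L(\ff)\wedge\lfloor k/4\rfloor}$.
\item[\rm(ii)] If $k=4$, then $\big|\EE_s[e^\zeta I_\ff(s,t)]-\fc(\ff)\sigma_\eps^2\tau\,\EE_s[e^\zeta]\big|\le C_\tau K\,\EE_s[e^\zeta]$.
\item[\rm(iii)] If $L(\ff)=0$, then $\|\partial_t^l\,\EE_sI_\ff(s,t)\|_q\lesssim\tau^{kH-l}$, for each $l\ge0$ and $q\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on $\cF_s$ and weight the probability by $e^\zeta/\EE_s[e^\zeta]$. The derivatives of the paths on $[s,t]$ remain independent and Gaussian. Their covariance is
$$
\tfrac12\gamma_\eps''(r-r')-\Gamma(r,r'),\qquad\Gamma(r,r'):=\EE[\dot h^1_r\dot h^1_{r'}] .
$$
The mean of each is one of the $\dot h^j_r$, plus a linear combination of functions
$$
\tfrac12\big(\gamma_\eps'(r)-\gamma_\eps'(r-u)\big)-\EE[\dot h^1_rW^{1,\eps}_u],\qquad u\in[0,T].
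$$
By \eqref{eq:fbm}, these means have norm at most $K\tau^H$ in $L^1([s,t])$, and $\Gamma$ has norm $O(\tau^{2H})$ in $L^1([s,t]^2)$.

Expand the expectation by Wick's formula. Let $S$ be the set of vertices that receive a mean or are paired through $\Gamma$, and freeze their times. What remains is $\EE I_{\ff\setminus S}(J')$, computed for independent copies of $W^\eps$. Proposition \ref{prop:cycle} gives (i). If $k=4$ and $S\neq\emptyset$, fewer than four vertices remain and there is no divergence. With Lemma \ref{lem:four}, this gives (ii).

For (iii), take $\zeta=0$ and rescale $[s,t]$ to $[0,1]$. The same expansion reads $\EE_sI_\ff(s,t)=\mathcal P(\gamma^\tau,\Gamma^\tau,\dot h^\tau)$, where
$$
\gamma^\tau(u)=\gamma_\eps(\tau u),\qquad\Gamma^\tau(u,u')=\tau^2\Gamma(s+\tau u,s+\tau u'),\qquad\dot h^\tau(u)=\tau\dot h_{s+\tau u},
$$
with one component of $\dot h^\tau$ for each label. The polynomial map $\mathcal P$ does not depend on $\tau$ or $\eps$, and satisfies $\mathcal P(c^2\gamma,c^2\Gamma,c\dot h)=c^k\mathcal P(\gamma,\Gamma,\dot h)$. Give its last two arguments the $L^1$ norm. Give the first the norm defined by the best constant in \eqref{eq:gamma} on $[-1,1]$, with $\eps=0$. By the last assertion of Proposition \ref{prop:cycle}, $\mathcal P$ is bounded on bounded sets. By polarization, so are the associated multilinear forms. By \eqref{eq:fbm}, the $l$-th derivatives in $\tau$ of the three arguments have norms at most $C\tau^{2H-l}$, $C\tau^{2H-l}$ and $K\tau^{H-l}$. Leibniz' rule gives (iii).
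\end{proof}

\section{Expansion of the Particle System}\label{sec:expansion}

To treat all regimes together, we consider the slightly more general system
\begin{equation}\label{eq:system}
dX^i_t=\alpha_nb(X^i_t,m_t)\,dt+f(X^i_t,m_t)\,dZ^i_t,\qquad m_t:=\mu^n_t(g),\qquad Z^i:=\lambda_nW^{i,\eps_n}.
\end{equation}
We omit the index $n$ from the processes. The parameters satisfy
\begin{equation}\label{eq:regime}
\alpha_n,\lambda_n\in[0,1],\qquad(\eps_n,\alpha_n,\lambda_n)\to(0,\alpha,\lambda),\qquad\frac{\lambda_n^4\sigma_{\eps_n}^2}n\to\kappa<\infty ,
\end{equation}
and we set
\begin{equation}\label{eq:A}
\cA_\mu:=\alpha\,b\big(\cdot,\mu(g)\big)\cdot\nabla+\kappa\,\cK_\mu .
\end{equation}

A \textbf{test function} is a smooth map $\psi(z,x,m)$ on $\RR\times\RR^d\times\cH$, with values in a Hilbert space, such that $\psi$ and each of its derivatives are $O(e^{C|z|})$ for $m$ in bounded sets. We write $\psi^i_t:=\psi(Z^i_t,X^i_t,m_t)$. If $\mathcal D$ is a differential operator in $x$, possibly depending on a measure, we set
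$$
(\mathcal D^\sharp\psi)^i_s:=(\mathcal D\psi)^i_s+(D_m\psi)^i_s\,\mu^n_s(\mathcal Dg),
$$
with $\mathcal D$ evaluated at $\mu^n_s$.

\subsection{Taylor coefficients}

Fix $s$, and restart \eqref{eq:system} at time $s$ with no drift and with the noises $Z^i_s+\xi Z^i_{s,\cdot}$. We denote by $X^{i,[k]}_{s,t}$, $m^{[k]}_{s,t}$ and $\psi^{i,[k]}_{s,t}$ the coefficients of $\xi^k$ in the Taylor series at $\xi=0$ of the resulting values of $X^i_t$, $m_t$ and $\psi^i_t$. We compare them with the coefficients of the formal power series defined by
\begin{equation}\label{eq:formal}
\bar X^i_t=X^i_s+\xi\int_s^tf(\bar X^i_r,\bar m_r)\,dZ^i_r,\qquad\bar m_t=\frac1n\sum_{j=1}^n\EE_sg(\bar X^j_t).
\end{equation}
These are written $\bar X^{i,[k]}_{s,t}$ and $\bar m^{[k]}_{s,t}$. The coefficients of $\psi(Z^i_s+\xi Z^i_{s,t},\bar X^i_t,\bar m_t)$ are written $\bar\psi^{i,[k]}_{s,t}$.

Let $\ff$ have labels in $\{0,\dots,p\}$, and let $\bj\in\{1,\dots,n\}^p$. We denote by $\ff^{i,\bj}$ the forest in which the labels $0,1,\dots,p$ are replaced by $i,j_1,\dots,j_p$, and by $I^{i,\bj}_\ff$ its integral along the paths $Z^j$. To define $\bar I^{i,\bj}_\ff$, we attach $Z^i$ to the label $0$, and we attach to $1,\dots,p$ new copies of $Z^{j_1},\dots,Z^{j_p}$ that are conditionally independent given $\cF_s$. We then average over these copies. The forests in the next statement are instances of the Lions forests of \cite{DS1}.

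\begin{lem}\label{lem:taylor}
For each test function $\psi$ and each $k\ge1$, there is a finite family of triples $(p,\ff,c)$, independent of $n$, such that
\begin{equation}\label{eq:taylor}
\psi^{i,[k]}_{s,t}=\sum_{(p,\ff,c)}\frac1{n^p}\sum_\bj c^{i,\bj}_s\,I^{i,\bj}_\ff(s,t),\qquad
\bar\psi^{i,[k]}_{s,t}=\sum_{(p,\ff,c)}\frac1{n^p}\sum_\bj c^{i,\bj}_s\,\bar I^{i,\bj}_\ff(s,t).
\end{equation}
Here $\ff$ has $k$ vertices and $L(\ff)=0$. The coefficient is $c^{i,\bj}_s=c(Z^i_s,X^i_s,X^{j_1}_s,\dots,X^{j_p}_s,m_s)$, where $c$ satisfies the same bounds as a test function. The same holds for the coefficients of $X^i$, $\bar X^i$, $m$ and $\bar m$, with $c$ independent of $z$.
\end{lem}

\begin{proof}
We prove by induction a stronger property of the forests: $G(\ff)$ has no cycle, and no two distinct labels among $0$ and the root labels lie in the same component. Three operations generate all the coefficients.

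$\bullet$ We have $X^{i,[k]}_{s,t}=\int_s^tf^{i,[k-1]}_{s,r}dZ^i_r$. This attaches all the roots of a forest to a new root with label $0$. The new edges join distinct components, and $0$ becomes the only root label.

$\bullet$ We have $m^{[k]}_{s,t}=\frac1n\sum_jg^{j,[k]}_{s,t}$. This renames the label $0$ as a new positive label.

$\bullet$ By Taylor's formula, $\psi^{i,[k]}_{s,t}$ is a sum of derivatives of $\psi$ at time $s$, applied to factors $Z^i_{s,t}$, $X^{i,[k']}_{s,t}$ and $m^{[k']}_{s,t}$ of total degree $k$. This takes unions of forests that share no label other than $0$.

Each operation preserves the property. Since $g$ does not depend on $m$, the induction is not circular. The same three operations, with $\EE_s$ inserted in the second, produce the coefficients of \eqref{eq:formal}.
\end{proof}

Cycles can therefore come only from repeated indices. We say that a tuple has $\nu$ \textbf{coincidences} if its length exceeds the number of its distinct entries by $\nu$. The proportion of such tuples is $O(n^{-\nu})$, whether or not the first entry is fixed. On the other hand, $\lambda_n^4\Lambda(T/\eps_n)\lesssim n$ by \eqref{eq:Lambda} and \eqref{eq:regime}. Lemma \ref{lem:cond}(i) thus gives, for the integral along the $Z^j$ of any forest with $k$ vertices,
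\begin{equation}\label{eq:balance}
\big|\EE_s[e^\zeta I_\ff(s,t)]\big|\le K\,\EE_s[e^\zeta]\,\tau^{kH}\,n^{L(\ff)} .
\end{equation}

\begin{lem}\label{lem:moment}
Let $\ff$ have $k$ vertices, labels in $\{0,\dots,p\}$ and no cycle. For all $\cF_s$-measurable variables $c_\bj$ and all $q\ge2$,
$$
\Big\|\frac1{n^p}\sum_\bj c_\bj\,I^{i,\bj}_\ff(s,t)\Big\|_q\le Cq^C\,\tau^{kH}\max_\bj\|c_\bj\|_{2q},
$$
with $C$ independent of $q$.
\end{lem}

\begin{proof}
Denote the sum by $S$. Two copies of $\ff$ that share only the label $0$ form a forest without cycles. If $(i,\bj,\bj')$ has $\nu$ coincidences, Lemma \ref{lem:graph}(ii) shows that $I^{i,\bj}_\ff I^{i,\bj'}_\ff$ is the integral of a forest with $L\le\nu$. The factor $n^\nu$ in \eqref{eq:balance} is compensated by the proportion of such tuples. H\"older's inequality gives
$$
\big\|\EE_s|S|^2\big\|_{q/2}\le Cq^C\tau^{2kH}\max_\bj\|c_\bj\|_{2q}^2 .
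$$
Given $\cF_s$, the variable $S$ is a Gaussian polynomial of degree at most $k$. We conclude by conditional hypercontractivity.
\end{proof}

\subsection{A uniform Euler expansion}

The next proof adapts Davie's argument \cite{Davie}. Since the iterated integrals have no pathwise bound, we work with moments, and each use of Lemma \ref{lem:moment} doubles the exponent. The estimate still closes because it is sublinear.

\begin{prop}\label{prop:euler}
For each $q\ge2$ we have $\|X^i_{s,t}\|_q\lesssim\tau^H$. For each test function,
\begin{equation}\label{eq:euler}
\Big\|\psi^i_{s,t}-\sum_{k=1}^N\psi^{i,[k]}_{s,t}-\alpha_n\tau\,\big((b\cdot\nabla)^\sharp\psi\big)^i_s\Big\|_q\lesssim\tau^\theta .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} Set $y^j(\xi):=X^j_s+\sum_{k=1}^N\xi^kX^{j,[k]}_{s,t}$. Let $c$ be a function as in Lemma \ref{lem:taylor}; we omit its indices $i,\bj$. Denote by $c(\xi)$ its value at the configuration $y(\xi)$, with $z=Z^i_s+\xi Z^i_{s,t}$ and $m=\frac1n\sum_jg(y^j(\xi))$. Up to order $N$, its Taylor coefficients at $0$ are the coefficients $c^{[k]}_{s,t}$ of $c$ along the restarted system. Lemma \ref{lem:moment} gives $\|X^{j,[k]}_{s,t}\|_q\le Cq^C\tau^{kH}$. By Taylor's formula and H\"older's inequality,
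\begin{equation}\label{eq:tayrem}
\Big\|c(1)-\sum_{k=0}^lc^{[k]}_{s,t}\Big\|_q\le C_q\,\tau^{(l+1)H},\qquad0\le l\le N .
\end{equation}
One may take $C_q=Cq^C$ when $c$ does not depend on $z$.

\medskip
\textbf{Step 2.} Define
$$
R^i_{s,t}:=X^i_t-y^i(1)-\alpha_n\int_s^tb(X^i_r,m_r)\,dr,\qquad a_q:=1+\sup_{i,\ s<t\le T}\frac{\|R^i_{s,t}\|_q}{\tau^\theta}.
$$
We have the crude bound $|R^i_{s,t}|\lesssim\tau^2(1+\max_j\sup_{[0,T]}|\dot Z^j|)^N$. Hence $a_q\le C_nq^N$, with a constant that depends on $n$.

Let $c$ be independent of $z$, and set $\rho:=N/(N+1)$. Since $c$ is bounded and Lipschitz,
$$
|c_t-c(1)|\lesssim\tau+\Big(\sum_{j\in\{i,j_1,\dots,j_p\}}|R^j_{s,t}|+\frac1n\sum_{j=1}^n|R^j_{s,t}|\Big)^\rho .
$$
As $\rho\theta=NH\le1$, this bound and \eqref{eq:tayrem} give
\begin{equation}\label{eq:coefrem}
\Big\|c_t-\sum_{k=0}^lc^{[k]}_{s,t}\Big\|_q\le Cq^C\,a_q^\rho\,\tau^{(l+1)H},\qquad0\le l\le N-1 .
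\end{equation}

Let $s<u<t$. The flow of the restarted system on $[s,t]$ is the composition of its flows on $[s,u]$ and $[u,t]$. Identifying the powers of $\xi$ up to order $N$ gives
$$
R^i_{s,t}-R^i_{s,u}-R^i_{u,t}=\sum_{k=1}^N\ \sum_{(p,\ff,c)}\frac1{n^p}\sum_\bj\Big(c^{i,\bj}_u-\sum_{l=0}^{N-k}c^{i,\bj,[l]}_{s,u}\Big)I^{i,\bj}_\ff(u,t),
$$
where the triples are those of $X^{i,[k]}$. The terms in parentheses are $\cF_u$-measurable. By Lemma \ref{lem:moment} and \eqref{eq:coefrem}, the right-hand side has $L^q$ norm at most $Cq^Ca_{2q}^\rho\tau^\theta$. Sum this estimate over the dyadic subdivisions of an interval. The series converges since $\theta>1$, and the sum of the remainders over the $l$-th subdivision tends to zero by the crude bound. We obtain
$$
a_q\le Cq^Ca_{2q}^\rho ,
$$
with $C$ independent of $n$ and $q$. Therefore
$$
\log a_q\le\sum_{j<l}\rho^j\log\big(C(2^jq)^C\big)+\rho^l\log a_{2^lq} .
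$$
For fixed $n$, the last term tends to zero as $l\to\infty$. Hence $a_q$ is bounded uniformly in $n$.

\medskip
\textbf{Step 3.} It follows that $\|X^j_{s,t}\|_q\lesssim\tau^H$. As $\theta\le1+H$, we then have
$$
\big\|X^j_t-y^j(1)-\alpha_n\tau\,b(X^j_s,m_s)\big\|_q\lesssim\tau^\theta .
$$
Expand $\psi^i_t$ to first order around the configuration $y(1)$, and use \eqref{eq:tayrem} with $c=\psi$ and $l=N$. This gives \eqref{eq:euler}.
\end{proof}

\subsection{The collision operator}

For a sequence of random variables indexed by $n$, we write $\|\cdot\|_\star:=\limsup_n\|\cdot\|_2$. We test the particles against weights of the form
\begin{equation}\label{eq:weights}
G^i=\chi^ie^{\zeta^i},\qquad\zeta^i=\sum_l\vartheta_lZ^i_{t_l}.
\end{equation}
The finitely many coefficients $\vartheta_l$ and times $t_l\in[0,T]$ are fixed. The variables $\chi^i$ are $\cF_s$-measurable, with moments of each order bounded uniformly. They are either real, or valued in the same Hilbert space as $\psi$; in the second case products are scalar products.

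\begin{prop}\label{prop:average}
For each test function $\psi$ and all $s<t$ in $[0,T]$,
$$
\bigg\|\frac1n\sum_{i=1}^n\Big\{G^i\big(\psi^i_{s,t}-\tau(\cA^\sharp\psi)^i_s\big)-\sum_{k=1}^N\EE_s\big[G^i\bar\psi^{i,[k]}_{s,t}\big]\Big\}\bigg\|_\star\lesssim\tau^\theta .
$$
\end{prop}

\begin{proof}
By \eqref{eq:euler} and \eqref{eq:taylor}, we have to study the averages
$$
S:=\frac1{n^{p+1}}\sum_{i,\bj}G^ic^{i,\bj}_sI^{i,\bj}_\ff(s,t),\qquad\bar S:=\frac1{n^{p+1}}\sum_{i,\bj}G^ic^{i,\bj}_s\bar I^{i,\bj}_\ff(s,t),
$$
where $\ff$ has $k\le N$ vertices. In terms that vanish as $n\to\infty$, the constants may depend on $\tau$.

\medskip
\textbf{Step 1.} We claim that $\|S-\EE_sS\|_\star=0$. The terms indexed by $(i,\bj)$ and $(i',\bj')$ are conditionally independent unless these tuples share an index. Suppose they do, and let $\nu\ge1$ be the number of coincidences of $(i,\bj,i',\bj')$. Start from two copies of $\ff$ with disjoint labels, and make first an identification between the two copies. It joins two different components. By Lemma \ref{lem:graph},
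$$
L(\ff^{i,\bj})+L(\ff^{i',\bj'})\le L(\ff^{i,\bj}\cup\ff^{i',\bj'})\le\nu-1 .
$$
By \eqref{eq:balance}, the conditional covariance of the two terms is $O(n^{\nu-1})$ in $L^1$. Such tuples form a proportion $O(n^{-\nu})$, so $\EE|S-\EE_sS|^2=O(1/n)$. For the same reason, $G^i$ may be replaced by $\EE_sG^i$ in any average over $i$ with $\cF_s$-measurable coefficients having bounded moments.

\medskip
\textbf{Step 2.} We compare $\EE_sS$ with $\EE_s\bar S$. Tuples without coincidence contribute equally to both. By Lemma \ref{lem:cond}(i), the other tuples contribute $O(1/n)$ to $\EE_s\bar S$. They also contribute $O(1/n)$ to $\EE_sS$ if $k\le3$.

Let $k\ge5$, and take $n$ so large that $\eps_n\le\tau$. Set $\beta:=\nu\wedge\lfloor k/4\rfloor$. The tuples with $\nu\ge1$ coincidences contribute to $\EE_sS$ a term whose $L^2$ norm is at most a constant times
$$
n^{-\nu}\lambda_n^k\tau^{kH}\Lambda(\tau/\eps_n)^\beta\le\tau^{kH}\Big(\frac{\lambda_n^4\Lambda(\tau/\eps_n)}n\Big)^\beta\lesssim\tau^{kH+1-4H}\lesssim\tau^\theta .
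$$
We used \eqref{eq:Lambda}, \eqref{eq:regime} and $\beta\ge1$.

For $k=4$ we use Lemma \ref{lem:cond}(ii). Since $\fc(\ff^{i,\bj})=0$ when there is no coincidence, the sum of $\EE_s[S-\bar S]$ over the triples of degree four equals
\begin{equation}\label{eq:deg4}
\lambda_n^4\sigma_{\eps_n}^2\tau\,\frac1n\sum_i\EE_s[G^i]\,E^i+O(1/n),\qquad E^i:=\sum_{(p,\ff,c)}\frac1{n^p}\sum_\bj c^{i,\bj}_s\,\fc(\ff^{i,\bj}).
\end{equation}

\medskip
\textbf{Step 3.} It remains to compute $E^i$. Regard $m=\frac1n\sum_jg(x_j)$ and $\psi^i=\psi(z_i,x_i,m)$ as functions of the configuration, and set $\cV_j:=\partial_{z_j}+f(x_j,m)\cdot\nabla_{x_j}$. The usual expansion of a controlled equation gives
$$
\psi^{i,[4]}_{s,t}=\sum_{j_1,\dots,j_4}\big(\cV_{j_1}\cV_{j_2}\cV_{j_3}\cV_{j_4}\psi^i\big)\,I_{j_1j_2j_3j_4}(s,t).
$$
This expression agrees with \eqref{eq:taylor} for every starting configuration and all smooth paths. Fix $n$ and the configuration. Take independent copies of $W^\eps$ as paths, take expectations, divide by $\sigma_\eps^2\tau$, and let $\eps\to0$. Lemma \ref{lem:four} gives
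$$
E^i=\frac12\sum_{j\ne j'}\big(\cV_j\cV_{j'}\cV_j\cV_{j'}-\cV_j\cV_{j'}\cV_{j'}\cV_j\big)\psi^i=\frac12\sum_{j<j'}[\cV_j,\cV_{j'}]^2\psi^i .
$$
We have $[\cV_j,\cV_{j'}]=-U_{jj'}/n$, where $U_{jj'}$ is the vector field \eqref{eq:K} in the variables $(x_j,x_{j'})$. Each derivative that falls on $m$ brings a factor $1/n$. Hence, for $j,j'\ne i$,
\begin{align*}
U_{ij}^2\psi^i&=\big(U^2\psi(z_i,\cdot,m)\big)(x_i,x_j)+O(n^{-1}e^{C|z_i|}),\\
U_{jj'}^2\psi^i&=\frac1n(D_m\psi)^i\big[(U^2g)(x_j,x_{j'})+(U^2g)(x_{j'},x_j)\big]+O(n^{-2}e^{C|z_i|}),
\end{align*}
where $m$ is frozen on the right-hand sides. Summing over the pairs gives
$$
nE^i=(\cK^\sharp\psi)^i_s+O\big(n^{-1}e^{C|Z^i_s|}\big).
$$
Insert this in \eqref{eq:deg4} and use \eqref{eq:regime} and Step 1. The terms of degree four contribute $\kappa\tau\frac1n\sum_iG^i(\cK^\sharp\psi)^i_s$, up to an error that vanishes in $L^2$. Together with the drift in \eqref{eq:euler}, this is the term in $\cA^\sharp$.
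\end{proof}

\subsection{Regularity of the mean field}

Set $\bar m^s_r:=\sum_{k=1}^N\bar m^{[k]}_{s,r}$. Lemmas \ref{lem:taylor} and \ref{lem:cond}(iii) give
\begin{equation}\label{eq:smooth}
\big\|\partial_r^l\bar m^{[k]}_{s,r}\big\|_2\lesssim(r-s)^{kH-l},\qquad l\ge0 .
\end{equation}
For $\partial_r\bar m^s_r$, this bound is singular at $r=s$. The next result removes the singularity in the limit, except at time zero.

\begin{prop}\label{prop:regular}
For all $s<t$ in $[0,T]$,
$$
\limsup_{n\to\infty}\int_s^t\|\partial_r\bar m^s_r\|_2\,dr+\|m_{s,t}\|_\star\lesssim t^H-s^H .
$$
\end{prop}

\begin{proof}
Set $M^s_r:=m_s+\bar m^s_r+(r-s)\,\mu^n_s(\cA_{\mu^n_s}g)$. Proposition \ref{prop:average}, with $\psi=m$ and $G^i=1$, gives
\begin{equation}\label{eq:germ}
\|m_r-M^s_r\|_\star\lesssim(r-s)^\theta .
\end{equation}
We use this and \eqref{eq:smooth} on a time interval longer than $[0,T]$, which is allowed since $T$ was arbitrary.

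For a smooth $L^2$-valued map $\Phi$, an integer $l\ge2$ and $\eta>0$, Taylor's formula and polynomial interpolation give
$$
\|\Phi'(r)\|_2\lesssim\eta^{-1}\max_{0\le j<l}\|\Phi(r+j\eta)\|_2+\eta^{l-1}\sup_{[r,r+l\eta]}\|\Phi^{(l)}\|_2 .
$$
Let $s<r\le T$, $\delta:=r-s$ and $s':=(s-\delta)\vee0$. Set $\omega:=(\theta-1)/2$. Apply the inequality to $\Phi=M^s-M^{s'}$, with $\eta=\delta^{1+\omega}$ and with $l$ such that $\omega(l-2)\ge1$. By \eqref{eq:germ} and \eqref{eq:smooth},
$$
\|\partial_rM^s_r-\partial_rM^{s'}_r\|_\star\lesssim\delta^{\theta-1-\omega}+\delta^{(1+\omega)(l-1)+H-l}\lesssim\delta^\omega .
$$
Replace $s$ by $s'$ and repeat until the base point is $0$. The number $\delta$ doubles at each step, so the errors have a bounded sum. Since $\|\partial_rM^0_r\|_2\lesssim r^{H-1}$, we obtain $\|\partial_r\bar m^s_r\|_\star\lesssim r^{H-1}$.

By \eqref{eq:smooth}, the norms $\|\partial_r\bar m^s_r\|_2$ are dominated by the integrable function $C(r-s)^{H-1}$. The reverse Fatou lemma gives the bound on the integral. The bound on $m_{s,t}$ then follows from \eqref{eq:germ}, since $\tau\lesssim t^H-s^H$.
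\end{proof}

\section{Solving the Equation}\label{sec:solving}

Fix $\alpha,\lambda\in[0,1]$ and $\kappa\ge0$, and let $\cA_\mu$ be given by \eqref{eq:A}. Equation \eqref{eq:MFk} corresponds to $\alpha=\lambda=1$. Denote by $e^{zf(\cdot,m)}$ the flow at time $z$ of the vector field $f(\cdot,m)$. For $\varphi\in C_c^\infty(\RR^d)$, set
$$
\widehat\varphi(z,x,m):=\varphi\big(e^{-zf(\cdot,m)}x\big).
$$
This is a test function, and it satisfies
\begin{equation}\label{eq:invariant}
(\partial_z+f\cdot\nabla_x)\,\widehat\varphi=0 .
\end{equation}

\begin{defn}\label{def:solution}
Let $(Z,X)$ be a continuous process on $[0,T]$, where $Z$ has the law of $\lambda W$, and $X_0$ has law $\mu_0$ and is independent of $Z$. Set $\mu_t:=\cL(X_t)$ and $m_t:=\mu_t(g)$. We call $(Z,X)$, or its law, a \textbf{solution} if $m$ is absolutely continuous and, for each $\varphi\in C_c^\infty(\RR^d)$,
$$
M^\varphi_t:=\widehat\varphi(Z_t,X_t,m_t)-\int_0^t\big(D_m\widehat\varphi\;\dot m_r+\cA_{\mu_r}\widehat\varphi\big)(Z_r,X_r,m_r)\,dr
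$$
is a martingale for the filtration $\sigma(Z)\vee\sigma(X_r,\,r\le t)$.
\end{defn}

For a smooth path $Z$, identity \eqref{eq:invariant} shows that this is the usual martingale problem for the generator $\dot Z_tf(\cdot,m_t)\cdot\nabla+\cA_{\mu_t}$. In this section we prove uniqueness. Existence will come from the particle system.

\subsection{The frozen equation}

Call \textbf{environment} a weakly continuous flow of probability measures $(\mu_t)_{t\le T}$, started from $\mu_0$, such that $m_t=\mu_t(g)$ is absolutely continuous. Given an environment, write $\cV_t:=f(\cdot,m_t)\cdot\nabla$ and $\cA_t:=\cA_{\mu_t}$. For two environments, set
$$
D_t(\mu,\mu'):=\int_0^t\big(|\dot m_r-\dot m_r'|+\|\mu_r-\mu'_r\|_{-2}\big)\,dr ,
$$
where $\|\cdot\|_{-2}$ is the norm dual to $C_b^2$. We denote by $\|\cdot\|_{l\to k}$ the operator norm from $C_b^l$ to $C_b^k$. For a continuous path $z$, let $\cN(z)$ be the largest number of non-overlapping intervals $[s,t]\subset[0,T]$ with $|z_{s,t}|\ge1$.

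\begin{lem}\label{lem:frozen}
To each environment and each continuous path $z$ one can associate Markov transition operators $P^z_{s,t}$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For smooth $z$, they are generated by $\dot z_t\cV_t+\cA_t$. For $\varphi\in C^2_b$, the map $z\mapsto P^z_{s,t}\varphi$ is continuous for the uniform norms.
\item[\rm(ii)] If $(Z,X)$ is a solution with marginals $\mu$, then given $Z=z$ the process $X$ is Markov, with initial law $\mu_0$ and transition operators $P^z$. If $\kappa=0$, it is a continuous non-anticipative function of $(X_0,Z)$.
\item[\rm(iii)] If $P'$ is associated with a second environment $\mu'$, then for each $k\ge0$,
$$
\|P^z_{s,t}\|_{k\to k}\le e^{C(1+\cN(z))},\qquad\|P^z_{s,t}-P'^z_{s,t}\|_{k+2\to k}\le e^{C(1+\cN(z))}D_t(\mu,\mu').
$$
The constant depends on the environments only through $\int_0^T(|\dot m_r|+|\dot m'_r|)\,dr$.
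\end{enumerate}
\end{lem}

\begin{proof}
The operator $\cA_t$ generates a diffusion with coefficient $\sqrt\kappa\,D_mf(x,m_t)\Sigma_t^{1/2}$, where
$$
\Sigma_t:=\int\big(Dg(y)f(y,m_t)\big)^{\otimes2}\mu_t(dy)
$$
has bounded trace. This coefficient, with values in the Hilbert--Schmidt operators, is bounded with all its $x$-derivatives, and so is the drift. Set $S_t\varphi:=\varphi\circ e^{z_tf(\cdot,m_t)}$ and
$$
\mathcal B_t:=S_t\cA_tS_t^{-1}+S_t\,(D_mS_t^{-1})\,\dot m_t .
$$
The first term is a diffusion generator of the same kind. The second is a smooth vector field whose $C_b^k$ norms are $O(|\dot m_t|)$. The martingale problem for $\mathcal B$ is thus that of a stochastic differential equation with smooth coefficients and time-integrable bounds, and it is well posed. Let $\widetilde P_{s,t}$ be its transition operators, and set
$$
P^z_{s,t}:=S_s^{-1}\widetilde P_{s,t}S_t .
$$
Definition \ref{def:solution} says that, given $Z=z$, the process $Y_t:=e^{-z_tf(\cdot,m_t)}X_t$ solves the martingale problem for $\mathcal B$. If $\kappa=0$, then $\mathcal B_t$ has order one and $Y$ solves an ordinary differential equation. This proves (ii).

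As long as $z$ stays in a bounded set, the moment bounds for the derivatives of a stochastic flow \cite{Kunita} give $\|\widetilde P_{s,t}\|_{k\to k}\le C$. For two sets of data $(\mu,z)$ and $(\mu',z')$, the smoothness of the coefficients gives
\begin{align*}
\|S_t^{\pm1}-S_t'^{\pm1}\|_{k+1\to k}&\lesssim|z_t-z'_t|+|m_t-m'_t|,\\
\|\mathcal B_t-\mathcal B'_t\|_{k+2\to k}&\lesssim(1+|\dot m_t|)\big(|z_t-z_t'|+|m_t-m_t'|\big)+|\dot m_t-\dot m'_t|+\|\mu_t-\mu'_t\|_{-2}.
\end{align*}
Duhamel's formula
$$
\widetilde P_{s,t}-\widetilde P'_{s,t}=\int_s^t\widetilde P_{s,r}(\mathcal B_r-\mathcal B'_r)\widetilde P'_{r,t}\,dr
$$
then gives the continuity in $z$. It also gives the bounds in (iii), with a constant in place of the exponential, when $|z|\le1$ on $[s,t]$. The form of the generator for smooth $z$ follows from the chain rule, so (i) is proved.

By (i), adding a constant to $z$ does not change $P^z$. Cut $[0,T]$ into at most $\cN(z)+1$ intervals, on each of which $z$ stays within distance one of its initial value. The local bounds apply on each interval. Multiplying them, and telescoping for the difference, proves (iii).
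\end{proof}

The exponential factors are integrable, by the following lemma. It is proved in Appendix \ref{sec:appendix}. We set $W^0:=W$.

\begin{lem}\label{lem:accumulation}
For every $C>0$, we have $\sup_{0\le\eps\le1}\EE\exp\big(C\,\cN(\lambda W^\eps)\big)<\infty$.
\end{lem}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Any two solutions have the same law.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\mu$ be the flow of marginals of a solution. Keep this environment fixed, and write $P:=P^{Z^\eps}$ with $Z^\eps:=\lambda W^\eps$. Set $m^\eps_t:=\EE[\mu_0P_{0,t}g]$, where the operators act on $g$ through its scalar products with unit vectors of $\cH$. By Lemma \ref{lem:frozen}, $m^\eps_t$ converges weakly to $m_t$ as $\eps\to0$. Moreover,
$$
\dot m^\eps_t=\EE\big[\mu_0P_{0,t}\cA_tg\big]+\EE\big[\dot Z^\eps_t\;\mu_0P_{0,t}\cV_tg\big].
$$
Since $\cV_s$ commutes with itself, the noise does not appear in the derivative
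$$
\partial_s\big(P_{0,s}\cV_sP_{s,t}\big)=P_{0,s}\big(\dot\cV_s+[\cA_s,\cV_s]\big)P_{s,t} .
$$
The derivative of $P_{0,t}$ with respect to the path, in a smooth direction $w$ with $w_0=0$, is therefore
$$
\int_0^tP_{0,s}\cV_sP_{s,t}\,\dot w_s\,ds=w_t\,P_{0,t}\cV_t-\int_0^tw_s\,P_{0,s}\big(\dot\cV_s+[\cA_s,\cV_s]\big)P_{s,t}\,ds .
$$
We use Gaussian integration by parts, in the direction
$$
w_s=\EE[Z^\eps_s\dot Z^\eps_t]=\frac{\lambda^2}2\big(\gamma_\eps'(t)-\gamma_\eps'(t-s)\big).
$$
Lemmas \ref{lem:frozen} and \ref{lem:accumulation} provide the required integrability. We obtain
\begin{equation}\label{eq:volterra}
\begin{split}
\dot m^\eps_t={}&\EE\Big[\mu_0P_{0,t}\Big(\cA_t+\frac{\lambda^2}2\gamma'_\eps(t)\,\cV_t^2\Big)g\Big]\\
&-\frac{\lambda^2}2\int_0^t\big(\gamma'_\eps(t)-\gamma'_\eps(t-s)\big)\,\EE\Big[\mu_0P_{0,s}\big(\dot\cV_s+[\cA_s,\cV_s]\big)P_{s,t}\cV_tg\Big]\,ds .
\end{split}
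\end{equation}
The kernel is $O((t-s)^{2H-1})$ uniformly in $\eps$, and $\dot\cV_s=\big(D_mf(\cdot,m_s)\dot m_s\big)\cdot\nabla$.

\medskip
\textbf{Step 2.} Let $\mu'$ be the flow of a second solution, and suppose that $\mu=\mu'$ on $[0,t_0]$. Let $t_1:=(t_0+\delta)\wedge T$ and $D:=D_{t_1}(\mu,\mu')$. Since $\mu_t=\EE[\mu_0P^Z_{0,t}]$, Lemmas \ref{lem:frozen} and \ref{lem:accumulation} give
$$
\|\mu_t-\mu'_t\|_{-2}\lesssim D,\qquad t\le t_1 .
$$
Subtract the identities \eqref{eq:volterra} for $\mu$ and $\mu'$, and change one factor at a time. The loss of derivatives is harmless, because $g$ and the coefficients are smooth. For $t\le t_1$, we get
$$
|\dot m^\eps_t-\dot m'^\eps_t|\lesssim D\,t^{2H-1}+\int_0^t(t-s)^{2H-1}\Big(D\big(1+|\dot m_s|+|\dot m'_s|\big)+|\dot m_s-\dot m'_s|\Big)ds .
$$
By Fubini's theorem, the integral of the right-hand side over $[t_0,t_1]$ is $O(\delta^{2H}D)$. The total variation is lower semicontinuous under pointwise weak convergence, so the same bound holds for $\int_{t_0}^{t_1}|\dot m_t-\dot m'_t|\,dt$. Altogether,
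$$
D\le C(\delta+\delta^{2H})\,D,
$$
with $C$ independent of $t_0$ and $\delta$. Hence $D=0$ for a fixed small $\delta$. After finitely many steps, $\mu=\mu'$ on $[0,T]$. Lemma \ref{lem:frozen}(ii) then identifies the two laws.
\end{proof}

\section{Existence and Convergence in Law}\label{sec:convergence}

\subsection{The limit of the empirical measures}

\begin{thm}\label{thm:general}
Assume \eqref{eq:regime}. There is a unique solution $Q$ in the sense of Definition \ref{def:solution}. The empirical measures $\Pi^n:=\frac1n\sum_i\delta_{(Z^i,X^i)}$ of the system \eqref{eq:system} converge to $Q$ in probability, as measures on $C([0,T];\RR^{1+d})$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:euler} and Kolmogorov's criterion, the laws of $(Z^1,X^1)$ are tight. By exchangeability, so are the laws of the random measures $\Pi^n$; see \cite[Proposition 2.2]{Sznitman}. Let $\Pi$ be a limit in law along a subsequence. By Proposition \ref{prop:unique}, it is enough to prove that $\Pi$ is almost surely a solution.

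\medskip
\textbf{Step 1.} By the law of large numbers, $(Z,X_0)$ has the required law under $\Pi$, almost surely. Set $m^\Pi_t:=\Pi(g(X_t))$. Proposition \ref{prop:regular} gives $\|m^\Pi_{s,t}\|_2\lesssim t^H-s^H$. Thus $m^\Pi$ is an absolutely continuous curve in the Hilbert space of square-integrable $\cH$-valued variables, and so it is the integral of its derivative. By Fubini's theorem, its paths are almost surely absolutely continuous.

\medskip
\textbf{Step 2.} Fix $\varphi\in C_c^\infty(\RR^d)$, and set $\psi:=\widehat\varphi$ and $\Theta:=D_m\psi$. Fix $s_0<t_0$, a bounded continuous function $\chi$ of $(X_r)_{r\le s_0}$, and a linear combination $\zeta$ of values of $Z$. For a probability measure $Q'$ on paths, with marginals $\mu_r$ and $m_r=\mu_r(g)$, define
$$
\Delta_{s,t}(Q'):=Q'\Big(\chi e^\zeta\big\{\psi_t-\psi_s-\Theta_s\,m_{s,t}-\tau(\cA_{\mu_s}\psi)_s\big\}\Big),\qquad s_0\le s<t\le t_0 .
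$$
Here a subscript $r$ on a function means evaluation at $(Z_r,X_r,m_r)$. Let $G^i$ be the value of $\chi e^\zeta$ on the $i$-th particle. Apply Proposition \ref{prop:average} to $\psi$ with the weights $G^i$, and to the test function $m$ with the weights $G^i\Theta^i_s$. Subtracting gives
\begin{equation}\label{eq:Delta}
\Big\|\Delta_{s,t}(\Pi^n)-\frac1n\sum_i\sum_{k=1}^N\EE_s\big[G^i\big(\bar\psi^{i,[k]}_{s,t}-\Theta^i_s\,\bar m^{[k]}_{s,t}\big)\big]\Big\|_\star\lesssim\tau^\theta .
\end{equation}
By \eqref{eq:invariant}, the formal series \eqref{eq:formal} satisfy $d\bar\psi^i_r=\bar\Theta^i_r\,d\bar m_r$. Since $\bar m$ is $\cF_s$-measurable, the sum over $k$ in \eqref{eq:Delta} equals
$$
\sum_{\substack{k,k'\ge1\\k+k'\le N}}\int_s^t\EE_s\big[G^i\bar\Theta^{i,[k]}_{s,r}\big]\,\partial_r\bar m^{[k']}_{s,r}\,dr .
$$
Lemmas \ref{lem:taylor} and \ref{lem:cond}(i) give $\|\EE_s[G^i\bar\Theta^{i,[k]}_{s,r}]\|_2\lesssim\tau^{kH}$. By \eqref{eq:smooth}, extending the sum to all $k,k'\le N$ changes it by $O(\tau^\theta)$ in $L^1$. The extended sum has $L^1$ norm at most $C\tau^H\int_s^t\|\partial_r\bar m^s_r\|_2\,dr$. Proposition \ref{prop:regular} now gives
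$$
\limsup_{n\to\infty}\EE|\Delta_{s,t}(\Pi^n)|\lesssim\tau^H(t^H-s^H)+\tau^\theta .
$$
The functional $\Delta_{s,t}$ is bounded and continuous once a cut-off in $\sup_r|Z_r|$ is inserted. The variables $\sup_r|Z^1_r|$ have exponential moments of all orders, uniformly in $n$, so the cut-off can be removed. The same bound therefore holds for $\EE|\Delta_{s,t}(\Pi)|$.

\medskip
\textbf{Step 3.} Sum over the intervals $[s,t]$ of a partition of $[s_0,t_0]$ with mesh $\delta$. By Step 2,
$$
\EE\Big|\sum\Delta_{s,t}(\Pi)\Big|\lesssim\delta^H+\delta^{\theta-1}.
$$
By Step 1 and dominated convergence, the sum converges almost surely to $\Pi\big(\chi e^\zeta(M^\varphi_{t_0}-M^\varphi_{s_0})\big)$ as $\delta\to0$. This quantity thus vanishes almost surely. We may take the null set to be the same for a countable determining family of $(\varphi,s_0,t_0,\chi,\zeta)$. The variables $e^\zeta$ span a dense subspace of the square-integrable functions of $Z$. Hence, almost surely, each $M^\varphi$ is a martingale under $\Pi$ for the filtration of Definition \ref{def:solution}.
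\end{proof}

\subsection{Proof of Theorems \ref{thm:wp} and \ref{thm:main}}

Take $\alpha_n=\lambda_n=1$. By \eqref{eq:sigma}, every $\kappa\ge0$ is the limit of $\sigma^2_{\eps_n}/n$ for some sequence $\eps_n\to0$. Theorem \ref{thm:wp} therefore follows from Theorem \ref{thm:general} and Lemma \ref{lem:frozen}(ii). Point (ii) of Theorem \ref{thm:main} follows as well, since $\EE\sup_{t\le T}|W^{1,\eps}_t-W^1_t|\to0$.

\medskip
\noindent\textbf{Point (i) --} By exchangeability, the law of $(W^i,X^{i,n})$ converges to $Q_0$. Under $Q_0$ we have $X=\mathcal S(X_0,W)$, for a continuous map $\mathcal S$. Hence $X^{i,n}-\mathcal S(X_0^i,W^i)$ tends to zero uniformly, in probability. By Proposition \ref{prop:euler} and Kolmogorov's criterion, $\sup_{t\le T}|X^{i,n}_{0,t}|$ is bounded in every $L^q$. The convergence thus holds in every $L^q$.

\medskip
\noindent\textbf{Point (iii) --} By self-similarity, the processes $t\mapsto X^{i,n}_{t/\kappa_n}$ solve a system of the form \eqref{eq:system}. Its parameters are $\alpha_n=\kappa_n^{-1}$ and $\lambda_n=\kappa_n^{-H}$, and its mollification scale is $\kappa_n\eps_n\le\sigma^2_{\eps_n}\eps_n\to0$. By \eqref{eq:sigma},
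$$
\frac{\lambda_n^4\,\sigma^2_{\kappa_n\eps_n}}n=\kappa_n^{1-4H}\,\frac{\sigma^2_{\kappa_n\eps_n}}{\sigma^2_{\eps_n}}\longrightarrow1 .
$$
For $H=1/4$ we use here that $1\le\kappa_n\lesssim|\log\eps_n|$ for large $n$. Theorem \ref{thm:general} applies with $\alpha=\lambda=0$ and $\kappa=1$. In that case $Z=0$, and Definition \ref{def:solution} is the martingale problem for $\cK_{\mu_t}$.

\medskip
\noindent\textbf{Sharpness --} Assume that $A(\cdot,\cdot,m_0)$ is not zero in $L^2(\mu_0\otimes\mu_0)$. For any solution, $Y_t=e^{-Z_tf(\cdot,m_t)}X_t$ is a continuous semimartingale. The trace of its bracket is
$$
\kappa\int_0^t\!\!\int\big|D_xe^{-Z_rf(\cdot,m_r)}(X_r)\,A(X_r,y,m_r)\big|^2\mu_r(dy)\,dr .
$$
Its derivative at $t=0$ is $\kappa\int|A(X_0,y,m_0)|^2\mu_0(dy)$. The law $Q_\kappa$ therefore determines $\kappa$.

The same formula shows that the limit process in (iii) is not almost surely constant in time. If $(X^{1,n})_n$ were tight in $C([0,T];\RR^d)$, the paths $t\mapsto X^{1,n}_{t/\kappa_n}$ would have constant limits. So that sequence is not tight.

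Finally, suppose that $\kappa_n$ does not tend to zero. Along a subsequence, either $\kappa_n\to\infty$, and $X^{1,n}$ is not tight, or $\kappa_n\to\kappa>0$, and the law of $(W^1,X^{1,n})$ tends to $Q_\kappa\ne Q_0$. In both cases the convergence in (i) fails. \qed

\appendix

\section{Proof of Lemma \ref{lem:accumulation}}\label{sec:appendix}

We follow the argument of Cass, Litterer and Lyons \cite{CLL}. Only the first level of the path is involved here, so no lower bound on $H$ is needed.

Consider the increments of $W$ on $[-1,T]$, and fix $p$ with $1/(H+\frac12)<p<2$. By \cite{FrizVictoir}, the unit ball $B_1$ of the Cameron--Martin space is bounded in $p$-variation. Let $B_2$ be a ball for the $H/2$-H\"older seminorm with probability at least $1/2$. By Borell's inequality \cite{Borell}, for $r\ge0$ the path $W$ belongs to $rB_1+B_2$ with probability at least $1-e^{-r^2/2}$.

On this event, write $W=rw_1+w_2$ with $w_1\in B_1$ and $w_2\in B_2$. Mollification increases neither of the two seminorms. If $|\lambda W^\eps_{s,t}|\ge1$, then either $|(w_2^\eps)_{s,t}|\ge1/2$ or $r|(w_1^\eps)_{s,t}|\ge1/2$. Among non-overlapping intervals, the first alternative occurs a bounded number of times, and the second at most $Cr^p$ times. Hence
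$$
\mathbb P\Big(\sup_{0\le\eps\le1}\cN(\lambda W^\eps)>C(1+r^p)\Big)\le e^{-r^2/2}.
$$
Since $p<2$, the lemma follows. \qed

\end{document}
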